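\documentclass[11pt, reqno]{amsart}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{result}{Result}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Weak order one by finite averages]{Weak order one for skew-symmetric schemes with non-Lipschitz drift: a proof by finite averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

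\begin{abstract}
We give a short proof that the skew-symmetric scheme of Iguchi, Livingstone, N\"usken, Vasdekis and Zhang has weak order one when the drift is one-sided Lipschitz and of polynomial growth. Both the scheme and the diffusion are compared with an implicit Euler chain driven by coin tosses. Expectations for this chain are finite averages of smooth functions, so no solution of a stochastic differential equation has to be differentiated. The proof needs no additional hypothesis when the volatility is bounded or grows like a power less than one. For linearly growing volatility we show that the original estimate can fail, and we prove it under a condition that is necessary and sufficient.
\end{abstract}
\maketitle

\noindent\textbf{MSC2020 subject classifications:} 60H35, 65C30.

\section{Introduction}

We study the weak error of an explicit method for simulating diffusions whose drift may grow faster than linearly. For such equations the moments of the Euler--Maruyama scheme can diverge \cite{HJK}. The skew-symmetric scheme of \cite{ILNVZ}, which contains the unadjusted form of the Barker proposal \cite{LZ}, lets the drift influence only the signs of the Gaussian increments. The main convergence result for this scheme, \cite[Theorem 3.2]{ILNVZ}, asserts weak order one on finite time intervals.

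The proof in \cite{ILNVZ} follows the theory of Milstein \& Tretyakov \cite{MT}, which calls for bounds on four derivatives of the diffusion semigroup. To obtain them one truncates the drift, invokes the differentiability of stochastic flows, estimates the variational equations, justifies differentiating under the expectation and removes the truncation. The closest results, by Wang, Zhao \& Zhang \cite{WZZ,ZWZ}, also rest on differentiating the solution in its initial condition, as do those of Krylov \cite{Krylov}, Cerrai \cite{Cerrai} and Chak \cite{Chak}.

Our argument dispenses with this part of the theory. When two Markov evolutions are compared by telescoping, only one of them needs to preserve smoothness. We give that role to a third process, an implicit Euler chain with two-point noise, and compare the scheme and the diffusion with it in turn. Its transition operator can be differentiated term by term, and one linear recursion bounds its moments and all its derivatives. The expansion over sign patterns in \cite{ILNVZ} is also replaced, by a single moment identity. From stochastic analysis we use only It\^o's formula and the local existence, uniqueness and Markov property of solutions for locally Lipschitz coefficients.

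The ingredients have precedents. Placing the stability estimate on the discrete evolution is the idea of Lax \& Richtmyer \cite{LR}. Derivative bounds for discrete semigroups are used in \cite{BR,FLL}, and in \cite{HP} the regularity of a diffusion semigroup is derived from a splitting approximation. The use of implicit Euler steps for one-sided Lipschitz drifts is standard \cite{HMS}, as is two-point noise \cite{MT}. We also discard a rare set of trajectories, as in \cite{MT05} and more recently \cite{Johnston}, and then restore it using a crude growth bound, following Hutzenthaler \& Jentzen \cite{HJ}.

One point about the statement needs care. Assumption 3.1 of \cite{ILNVZ} requires the derivatives of the volatility $\sigma$ of every order to be bounded. If this includes order zero, we prove the theorem in full. If it does not, as the proofs in \cite{ILNVZ} suggest, then $\sigma$ may grow linearly and \emph{the theorem is false as stated}. Under that reading we give a counterexample, and we prove the conclusion for exactly those schemes for which it is true.

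Section \ref{sec:scheme} recalls the scheme and the assumptions. Section \ref{sec:weak} contains the convergence theorem and Section \ref{sec:linear} the counterexample, and Section \ref{sec:concl} concludes. The whole convergence proof is in Appendices \ref{app:local}--\ref{app:weak}. The other two appendices prove a corollary and the counterexample.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or array, $\br{x}=(1+|x|^2)^{1/2}$, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. For $g\in C^l(\R^d)$ let
\[
\|g\|_{l,p}=\max_{0\le j\le l}\ \sup_{x\in\R^d}\ \br{x}^{-p}|\nabla^jg(x)|.
\]
The class $C^l_P$ consists of those $g$ with $\|g\|_{l,p}<\infty$ for some $p\ge0$, and $C_P^\infty=\bigcap_lC_P^l$.

A horizon $T>0$ is fixed throughout, the step-size is $h\in(0,T]$, and $N=\lfloor T/h\rfloor$. A quantity is called $O(h^a)$ if its norm is at most
\[
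C\,h^a\br{x}^m,
\]
where $C$ and $m$ do not depend on the starting point $x$, on $h$, or on the time index in $\{0,\dots,N\}$. Such constants may change from line to line.

\section{The skew-symmetric scheme}\label{sec:scheme}

\subsection{The scheme in general dimension}
Let $\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$, and consider
\begin{equation}\label{eq:sde}
\dd Y_t=\mu(Y_t)\,\dd t+\sigma(Y_t)\,\dd W_t,\qquad Y_0=x.
\end{equation}
The scheme is a Markov chain $(X_n)$ specified by measurable functions $q_1,\dots,q_d:\R^d\times\R^d\to[0,1]$. To make a step from $X_0=x$, draw $\xi\sim N(0,hI_d)$. Given $\xi$, draw independent signs $b_i\in\{-1,1\}$ with $\Prob(b_i=1\mid\xi)=q_i(x,\xi)$, and put
\begin{equation}\label{eq:scheme}
X_1=x+\sigma(x)\eta,\qquad \eta=(b_1\xi_1,\dots,b_d\xi_d).
\end{equation}

\subsection{Assumptions and main results}
The following conditions are in force throughout. Both are implied by Assumptions 2.1--2.4 and 3.1 of \cite{ILNVZ}, under either reading.

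\begin{assumption}[Coefficients]\label{ass:coef}
The entries of $\mu$ and $\sigma$ belong to $C^\infty_P$, the derivative $\nabla\sigma$ is bounded, and for some $\lambda>0$
\[
w\cdot\nabla\mu(x)w\le\lambda|w|^2,\qquad x,w\in\R^d.
\]
\end{assumption}

\begin{assumption}[Flipping probabilities]\label{ass:flip}
Each $q_i$ is $C^3$ in $\xi$, with $\xi$-derivatives up to order three bounded by $C(1+|x|^m+|\xi|^m)$. Moreover $q_i(x,0)=1/2$, and the vector $\Psi$ with entries $\Psi_i(x)=2\,\partial_{\xi_i}q_i(x,0)$ satisfies $\sigma\Psi=\mu$. The $q_i$ may depend on $h$, provided that $C$ and $m$ do not.
\end{assumption}

Integrating $\nabla\mu$ and $\nabla\sigma$ along the segment from $0$ to $x$ gives a constant $c_0$ with
\begin{equation}\label{eq:growth}
x\cdot\mu(x)\le c_0\br{x}^2,\qquad |\sigma(x)|\le c_0\br{x}.
\end{equation}

\begin{example}[Logistic flips]\label{ex:logistic}
The standard choice is $q_i(x,\xi)=1/(1+e^{-2\xi_i\Psi_i(x)})$ with $\Psi=\sigma^{-1}\mu$. For $\mu=\nabla\log\pi$ and $\sigma=\sqrt2I_d$ it gives the unadjusted Barker algorithm.
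\end{example}

In outline, we prove the following.

\begin{result}
The scheme has weak order one if $\sigma$ is bounded or grows like a power less than one. In general, it has weak order one if and only if its moments grow at most polynomially in $1/h$ and $|x|$ (Theorem \ref{thm:weak}).
\end{result}

\begin{result}
For linearly growing $\sigma$ weak convergence can fail, even with logistic flips and globally Lipschitz coefficients (Proposition \ref{prop:counter}).
\end{result}

\section{Weak convergence through an auxiliary chain}\label{sec:weak}

Let $h\le h_0:=\min\{T,1/(2\lambda)\}$ and $\Phi(z)=z-h\mu(z)$. By Assumption \ref{ass:coef},
\begin{equation}\label{eq:Phi}
(\Phi(z)-\Phi(z'))\cdot(z-z')\ge\tfrac12|z-z'|^2 .
\end{equation}
Thus $\Phi$ is injective, with invertible derivative and closed range. The range is also open, by the inverse function theorem, so $\Phi$ is a smooth diffeomorphism of $\R^d$. We can therefore define the \emph{auxiliary chain} by
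\begin{equation}\label{eq:aux}
Z_{n+1}-h\mu(Z_{n+1})=Z_n+\sigma(Z_n)\varepsilon_n,\qquad Z_0=x,
\end{equation}
where the $\varepsilon_n$ are independent and uniform on $\{-\sqrt h,\sqrt h\}^d$. The three transition operators of interest are
\[
Pg(x)=\E_x[g(X_1)],\qquad Qg(x)=\E_x[g(Z_1)],\qquad Sg(x)=\E_x[g(Y_h)].
\]
Statements about $Q$ always refer to $h\le h_0$.

\begin{definition}
Let $Lg=\mu\cdot\nabla g+\frac12\mathrm{Tr}(\sigma\sigma^\top\nabla^2g)$. A sub-Markov kernel $\Gamma$, depending on $h$, is called
\begin{enumerate}
\item \emph{consistent} if, for each $p$, $\Gamma g-g-hLg=O(h^2)$ uniformly over $\|g\|_{4,p}\le1$;
\item \emph{stable} if, for each $p\ge2$, there is $C$ such that $\Gamma\br{\cdot}^p\le e^{Ch}\br{\cdot}^p$ for all $h$.
\end{enumerate}
\end{definition}

If $\Gamma$ is stable, then the iterates $\Gamma^n$ with $n\le N$ map $O(h^a)$ functions to $O(h^a)$ functions.

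\begin{proposition}[Local error]\label{prop:local}
The kernels $P$, $Q$ and $S$ are consistent, and $S$ is stable.
\end{proposition}
\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

\begin{theorem}[Regularity of the auxiliary chain]\label{thm:reg}
For all $l$ and $p$ there are $C$ and $m$ such that
\[
\|Q^nf\|_{l,m}\le C\|f\|_{l,p}
\]
for all $f\in C^l(\R^d)$, $h\le h_0$ and $n\le N$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:reg}.
\end{proof}

These two facts lead to the main theorem.

\begin{theorem}[Weak convergence]\label{thm:weak}
Let Assumptions \ref{ass:coef} and \ref{ass:flip} hold, and let $f\in C^4_P$. Then
\begin{equation}\label{eq:weak}
\E_x[f(X_k)]-\E_x[f(Y_{kh})]=O(h),\qquad k\le N,
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma$ is bounded or, more generally, $|\sigma(x)|\le C\br{x}^\theta$ for some $\theta\in[0,1)$;
\item[(ii)] $x\cdot\E_x[X_1-x]\le Ch\br{x}^2$ for all $x$ and $h$;
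\item[(iii)] $\E_x[f(X_k)^2]=O(h^{-a})$ for some $a\ge0$, as is the case when $f$ is bounded.
\end{enumerate}
Conversely, if \eqref{eq:weak} holds for all $f\in C_P^4$, then so does \textup{(iii)}.

Without any of \textup{(i)--(iii)}, there are events $\Omega_k$, with $\Prob_x(\Omega_k^c)=O(h^r)$ for every $r\ge1$, such that \eqref{eq:weak} holds for all $f\in C^4_P$ with $f(X_k)\I_{\Omega_k}$ in place of $f(X_k)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:weak}.
\end{proof}

\begin{remark}
Written out, \eqref{eq:weak} bounds the error by $K(x)h$ with $K=C\br{\cdot}^m\in C_P^\infty$. This is the conclusion of \cite[Theorem 3.2]{ILNVZ}; for $h>T$ only $k=0$ occurs. There $K$ is quantified before $f$, but it must be allowed to depend on $f$, since the error is linear in $f$.
\end{remark}

The regularity theorem for the diffusion, \cite[Theorem 3.1]{ILNVZ}, plays no part in our proof. It follows from the same comparison, with no further restriction on $\sigma$.

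\begin{corollary}\label{cor:reg}
Let Assumption \ref{ass:coef} hold, let $f\in C^l_P$, and put $u_t(x)=\E_x[f(Y_t)]$. Then $u_t\in C^l_P$, and $\sup_{t\le T}\|u_t\|_{l,m}<\infty$ for some $m$.
\end{corollary}
\begin{proof}
See Appendix \ref{app:cor}.
\end{proof}

\section{Linearly growing volatility}\label{sec:linear}

Case (ii) of Theorem \ref{thm:weak} covers familiar models with multiplicative noise.

\begin{example}
Let $\sigma$ be diagonal and $q_i(x,\xi)=F\big(\xi_i\Psi_i(x)/(2F'(0))\big)$, where $F$ is a symmetric distribution function with bounded density and $F'(0)>0$. By the mean value theorem, $\E[\eta_i]=h\kappa_i\Psi_i$ with $0\le\kappa_i\le\sup F'/F'(0)$. Hence $x\cdot\E_x[X_1-x]=h\sum_i\kappa_ix_i\mu_i(x)$, and (ii) holds as soon as $x_i\mu_i(x)\le C\br{x}^2$ for each $i$. For $d=1$ this is automatic, by \eqref{eq:growth}.
\end{example}

For non-diagonal $\sigma$, the identity $\sigma\Psi=\mu$ may rely on cancellation between columns. The cancellation is lost when the flipping probabilities saturate, and the next result exploits this.

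\begin{proposition}\label{prop:counter}
Let $d=2$, write $s=(1+x_1^2)^{1/2}$, and use the logistic flips of Example \ref{ex:logistic} with
\[
\mu(x)=\begin{pmatrix}0\\ s\end{pmatrix},\qquad
\sigma(x)=\begin{pmatrix}2s&-s\\1&0\end{pmatrix},\qquad
\Psi(x)=\begin{pmatrix}s\\2s\end{pmatrix}.
\]
Start from $x=(1,0)$ and let $U_n$ be the first coordinate of $X_n$. Then there is $c>0$ such that $\E|U_N|\ge\exp(ch^{-1/2})$ for all small $h$. In particular, \eqref{eq:weak} fails for $f(x)=x_1^2$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:counter}.
\end{proof}

\begin{remark}
Here $\sigma^{-1}$ is bounded, as are all derivatives of $\mu$ and $\sigma$ of positive order. The example thus meets every hypothesis of \cite[Theorem 3.2]{ILNVZ} if $\sigma$ itself may be unbounded. Under either reading it contradicts the moment bound \cite[Lemma C.2]{ILNVZ}, which is also quoted in \cite{ILVZ}. The proof of that lemma treats $\E_x|X_1|^{2m}$ as a polynomial in $h^{1/2}$, although the law of the signs depends on $h$. Condition (ii) is what that step needs. As in \cite{HJK}, the divergence comes from rare trajectories.
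\end{remark}

\section{Conclusion}\label{sec:concl}

Weak order one for the skew-symmetric scheme follows from a moment identity, a linear recursion and a telescoping sum. Lemma \ref{lem:compare} below does not refer to the form of the scheme, so it applies equally to any other consistent and stable method. We have dealt only with finite time intervals, and the long-time results of \cite{ILNVZ} are not revisited here.

\begin{thebibliography}{99}

\bibitem{BR} V. Bally and C. Rey. Approximation of Markov semigroups in total variation distance. \emph{Electronic Journal of Probability}, 21, 2016.

\bibitem{Cerrai} S. Cerrai. \emph{Second Order PDE's in Finite and Infinite Dimension: A Probabilistic Approach}. Springer, 2001.

\bibitem{Chak} M. Chak. Regularity preservation in Kolmogorov equations for non-Lipschitz coefficients under Lyapunov conditions. arXiv:2209.05436, 2022.

\bibitem{FLL} Y. Feng, L. Li and J.-G. Liu. Semigroups of stochastic gradient descent and online principal component analysis: properties and diffusion approximations. \emph{Communications in Mathematical Sciences}, 16(3), 2018.

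\bibitem{HMS} D. J. Higham, X. Mao and A. M. Stuart. Strong convergence of Euler-type methods for nonlinear stochastic differential equations. \emph{SIAM Journal on Numerical Analysis}, 40(3):1041--1063, 2002.

\bibitem{HJ} M. Hutzenthaler and A. Jentzen. Numerical approximations of stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Memoirs of the American Mathematical Society}, 236, 2015.

\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Proceedings of the Royal Society A}, 467:1563--1576, 2011.

\bibitem{HP} M. Hutzenthaler and D. Pieper. Differentiability of semigroups of stochastic differential equations with H\"older-continuous diffusion coefficients. arXiv:1803.10608, 2018.

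\bibitem{ILNVZ} Y. Iguchi, S. Livingstone, N. N\"usken, G. Vasdekis and R.-Y. Zhang. Skew-symmetric schemes for stochastic differential equations with non-Lipschitz drift: an unadjusted Barker algorithm. \emph{IMA Journal of Numerical Analysis}, draf147, 2026. Statements and numbering are quoted from arXiv:2405.14373.

\bibitem{ILVZ} Y. Iguchi, S. Livingstone, G. Vasdekis and R.-Y. Zhang. Pathwise skew-symmetric discretisation for SDEs with superlinear drift. arXiv:2607.17735, 2026.

\bibitem{Johnston} T. Johnston. Ignoring blow-ups for approximations. arXiv:2611.08208, 2026.

\bibitem{Krylov} N. V. Krylov. On Kolmogorov's equations for finite dimensional diffusions. In \emph{Stochastic PDE's and Kolmogorov Equations in Infinite Dimensions}, Lecture Notes in Mathematics 1715. Springer, 1999.

\bibitem{LR} P. D. Lax and R. D. Richtmyer. Survey of the stability of linear finite difference equations. \emph{Communications on Pure and Applied Mathematics}, 9:267--293, 1956.

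\bibitem{LZ} S. Livingstone and G. Zanella. The Barker proposal: combining robustness and efficiency in gradient-based MCMC. \emph{Journal of the Royal Statistical Society Series B}, 84(2):496--523, 2022.

\bibitem{MT05} G. N. Milstein and M. V. Tretyakov. Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients. \emph{SIAM Journal on Numerical Analysis}, 43(3):1139--1154, 2005.

\bibitem{MT} G. N. Milstein and M. V. Tretyakov. \emph{Stochastic Numerics for Mathematical Physics}. Springer, 2021.

\bibitem{WZZ} X. Wang, Y. Zhao and Z. Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients. \emph{IMA Journal of Numerical Analysis}, 44(5):3153--3185, 2024.

\bibitem{ZWZ} Y. Zhao, X. Wang and Z. Zhang. Weak error analysis for strong approximation schemes of SDEs with super-linear coefficients II: finite moments and higher-order schemes. arXiv:2406.14065, 2024.

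\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:local}}\label{app:local}

\noindent\emph{The diffusion.} By \eqref{eq:growth}, $L\br{\cdot}^p\le C\br{\cdot}^p$, so $e^{-Ct}\br{Y_t}^p$ is a non-negative local supermartingale up to the explosion time. Hence $Y$ does not explode and $\E_x\br{Y_t}^p\le e^{Ct}\br{x}^p$, which is stability. These bounds make the stochastic integrals in It\^o's formula for $g$ and for $Lg$ true martingales. Therefore, uniformly over $\|g\|_{4,p}\le1$,
\[
Sg(x)-g(x)-hLg(x)=\int_0^h(h-t)\,\E_x[L^2g(Y_t)]\,\dd t=O(h^2).
\]

\noindent\emph{Reduction to moments.} For each of the two chains it suffices to show that the increment $D$ from $x$ satisfies $\|D\|_r=O(h^{1/2})$ for every $r$, and
\begin{equation}\label{eq:moments}
\E[D]=h\mu+O(h^2),\qquad \E[D^{\otimes2}]=h\sigma\sigma^\top+O(h^2),\qquad \E[D^{\otimes3}]=O(h^2),
\end{equation}
with coefficients evaluated at $x$. Indeed, the cubic Taylor polynomial of $g(x+D)$ then has mean $g+hLg+O(h^2)$. The remainder is at most $C|D|^4(\br{x}+|D|)^p$, whose mean is $O(h^2)$.

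\smallskip\noindent\emph{The scheme.} Here $D=\sigma\eta$ and $|\eta|=|\xi|$. Let $\rho_i(\xi)=2q_i(x,\xi)-1=\E[b_i\mid\xi]$. The signs are conditionally independent and $b_i^2=1$, so for every multi-index $\alpha$
\begin{equation}\label{eq:identity}
\E[\eta^\alpha]=\E\Big[\xi^\alpha\prod_{i:\ \alpha_i\text{ odd}}\rho_i(\xi)\Big].
\end{equation}
By Assumption \ref{ass:flip}, in every $L^r$,
\[
\rho_i(\xi)=\nabla\rho_i(0)\cdot\xi+\tfrac12\,\xi\cdot\nabla^2\rho_i(0)\xi+O(h^{3/2}).
\]
Odd moments of $\xi$ vanish, so $\E[\eta_i]=h\Psi_i+O(h^2)$. Also $\E[\eta_i^2]=h$. For $\eta_i\eta_j$ with $i\ne j$, and for every cubic monomial, the right side of \eqref{eq:identity} has at least four factors that are $O(h^{1/2})$ in every $L^r$. These moments are thus $O(h^2)$. Since $\sigma\Psi=\mu$, \eqref{eq:moments} follows.

\smallskip\noindent\emph{The auxiliary chain.} Here $\Phi(x+D)-\Phi(x)=\sigma\varepsilon_0+h\mu$, so $D=O(h^{1/2})$ surely, by \eqref{eq:Phi}. Substituting twice into $D=\sigma\varepsilon_0+h\mu(x+D)$ gives
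\[
D=\sigma\varepsilon_0+O(h),\qquad D=h\mu+(I_d+h\nabla\mu)\sigma\varepsilon_0+O(h^2).
\]
The vector $\varepsilon_0$ is symmetric with covariance $hI_d$. So the second expansion gives the mean in \eqref{eq:moments}, and the first gives the other two moments. \qed

\section{Proof of Theorem \ref{thm:reg}}\label{app:reg}

For $r\ge2$, Taylor's formula for $|\cdot|^r$ gives, for all vectors $u$ and $w$,
\begin{equation}\label{eq:power}
|u+w|^r\le|u|^r+r|u|^{r-2}u\cdot w+C_r\big(|u|^{r-2}|w|^2+|w|^r\big).
\end{equation}

For each of the finitely many values of $(\varepsilon_0,\dots,\varepsilon_{n-1})$, the map $x\mapsto Z_n$ is smooth. Let $\partial_v$ be the derivative in $x$ along a unit vector $v$. We claim that, uniformly in $v$,
\begin{equation}\label{eq:claim}
\|\partial_v^jZ_n\|_r=O(1)\qquad\text{for all } j\ge0,\ r\ge2.
\end{equation}
This implies the theorem. Indeed, $\partial_v^jQ^nf=\E[\partial_v^j(f(Z_n))]$, because the expectation is a finite sum. For $j\le l$, the chain rule, H\"older's inequality and \eqref{eq:claim} bound this by $\|f\|_{l,p}\,O(1)$. Mixed derivatives are recovered by polarisation.

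We prove \eqref{eq:claim} by induction on $j$. Put $J_n=\partial_v^jZ_n$ and write
\[
\partial_v^j(\mu(Z_n))=A_nJ_n+\alpha_n,\qquad \partial_v^j(\sigma(Z_n))=B_nJ_n+\beta_n .
\]
For $j=0$ we take $A_n=\int_0^1\nabla\mu(tZ_n)\,\dd t$ and $B_n=\int_0^1\nabla\sigma(tZ_n)\,\dd t$, so that $\alpha_n=\mu(0)$ and $\beta_n=\sigma(0)$. For $j\ge1$ we take $A_n=\nabla\mu(Z_n)$ and $B_n=\nabla\sigma(Z_n)$. Then $\alpha_n$ and $\beta_n$ are sums of a fixed number of terms, each a derivative of $\mu$ or $\sigma$ at $Z_n$ applied to vectors $\partial_v^iZ_n$ with $1\le i<j$. In both cases
\[
K:=\max_{n\le N}\big(\|\alpha_n\|_r+\|\beta_n\|_r\big)=O(1),
\]
for $j\ge 1$ by polynomial growth, H\"older's inequality and the induction hypothesis. In both cases, too, Assumption \ref{ass:coef} gives $|B_n|\le C$ and $|(I_d-hA_n)w|\ge(1-\lambda h)|w|$ for all $w$.

Applying $\partial_v^j$ to \eqref{eq:aux} yields
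\begin{equation}\label{eq:rec}
(I_d-hA_{n+1})J_{n+1}=J_n+M_n+h\alpha_{n+1},\qquad M_n=(B_nJ_n+\beta_n)\varepsilon_n .
\end{equation}
Let $a_n=\max\{\|J_n\|_r,K\}$, so that $\|M_n\|_r\le C\sqrt h\,a_n$. Take $u=J_n$ and $w=M_n$ in \eqref{eq:power}. The linear term has mean zero, since $\varepsilon_n$ is centred and independent of $(J_n,B_n,\beta_n)$. H\"older's inequality then gives $\|J_n+M_n\|_r\le(1+Ch)a_n$, and \eqref{eq:rec} implies
\[
a_{n+1}\le\frac{1+Ch+h}{1-\lambda h}\,a_n\le e^{C'h}a_n .
\]
As $J_0$ is $x$, $v$ or $0$, we conclude that $a_n\le e^{C'T}a_0=O(1)$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{app:weak}

\begin{lemma}\label{lem:compare}
If $\Gamma$ is consistent and stable, and $f\in C^4_P$, then $\Gamma^kf-S^kf=O(h)$ for $k\le N$.
\end{lemma}

\begin{proof}
For $h>h_0$ it suffices that both terms are $O(1)$, which holds by stability. Let $h\le h_0$. By Theorem \ref{thm:reg} and the consistency of $\Gamma$ and $Q$, we have $(\Gamma-Q)Q^nf=O(h^2)$ for $n\le N$. Stability of $\Gamma$ now gives
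\begin{equation}\label{eq:tele}
\Gamma^kf-Q^kf=\sum_{n=0}^{k-1}\Gamma^n(\Gamma-Q)Q^{k-1-n}f=O(h).
\end{equation}
By Proposition \ref{prop:local} this also holds with $S$ in place of $\Gamma$. Subtract the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Fix $c\ge c_0+1$, with $c_0$ from \eqref{eq:growth}, and kill the scheme outside the set
\[
G=\big\{x:\ x\cdot\E_x[X_1-x]\le ch\br{x}^2\big\}.
\]
That is, put $\Gamma g=\I_G\,Pg$ and $\Omega_k=\{X_n\in G\text{ for all }n<k\}$, so that $\Gamma^kg(x)=\E_x[g(X_k)\I_{\Omega_k}]$.

\smallskip\noindent\emph{The kernel $\Gamma$ is stable.} Apply \eqref{eq:power} in $\R^{d+1}$ with $u=(1,x)$ and $w=(0,X_1-x)$. Since $|w|\le c_0\br{x}|\xi|$, taking expectations gives $\E_x\br{X_1}^r\le(1+Ch)\br{x}^r$ for $x\in G$.

\smallskip\noindent\emph{The kernel $\Gamma$ is consistent.} For $x\notin G$, \eqref{eq:growth} and \eqref{eq:moments} give
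\[
h\le x\cdot\big(\E_x[X_1-x]-h\mu(x)\big)\le Ch^2\br{x}^m .
\]
Hence $\I_{G^c}(x)\le(Ch\br{x}^m)^r=O(h^r)$ for every $r\ge1$. Consistency of $P$ gives $Pg=O(1)$, so $Pg-\Gamma g=\I_{G^c}Pg=O(h^2)$, uniformly over $\|g\|_{4,p}\le 1$.

\smallskip
Lemma \ref{lem:compare} and stability now show that, for every $r\ge1$,
\[
\E_x[f(X_k)\I_{\Omega_k}]-\E_x[f(Y_{kh})]=O(h),\qquad
\Prob_x(\Omega_k^c)=\sum_{n<k}\Gamma^n\I_{G^c}(x)=O(h^r).
\]
This is the last assertion of the theorem. It remains to remove the indicator.

In case (ii), choose $c$ so large that $G=\R^d$. In case (iii), the Cauchy--Schwarz inequality with $r=a+2$ gives $\E_x[f(X_k)\I_{\Omega_k^c}]=O(h)$. In case (i), concavity of $t\mapsto t^{1-\theta}$ gives
\[
\br{X_1}^{1-\theta}\le\br{x}^{1-\theta}+\br{x}^{-\theta}|X_1-x|\le\br{x}^{1-\theta}+C|\xi| .
\]
Summing over at most $T/h$ steps, we find that $\br{X_k}^{1-\theta}$ is $O(h^{-1/2})$ in every $L^r$. So (iii) holds for every $f\in C^4_P$.

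For the converse, apply \eqref{eq:weak} to $f^2\in C^4_P$ and use the stability of $S$. This gives (iii) with $a=0$.
\end{proof}

\section{Proof of Corollary \ref{cor:reg}}\label{app:cor}

Choose $p$ with $\|f\|_{l,p-1}<\infty$. The case $t=0$ is trivial, so let $t\in(0,T]$. For $g\in C_c^\infty$ write $S_tg(x)=\E_x[g(Y_t)]$, and take $h=t/n$. By \eqref{eq:tele} with $\Gamma=S$, we have $Q^ng\to S_tg$ pointwise as $n\to\infty$. By Theorem \ref{thm:reg} these functions are bounded in $C^{l+1}$ on every ball, so they converge locally in $C^l$, by the Arzel\`a--Ascoli theorem. Hence
\[
\|S_tg\|_{l,m}\le C\|g\|_{l,p},
\]
with the constants of Theorem \ref{thm:reg}. Cutting off and mollifying $f$ gives $g_j\in C_c^\infty$ with $\|g_j-f\|_{l,p}\to0$. The sequence $S_tg_j$ is then Cauchy for $\|\cdot\|_{l,m}$, and it tends pointwise to $u_t$ by the moment bounds on $Y_t$. Thus $u_t\in C^l$ and $\|u_t\|_{l,m}\le C\|f\|_{l,p}$. \qed

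\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

The first coordinate is itself a Markov chain. From $u$ it moves to $u+\br{u}\zeta$, where $\zeta=2\eta_1-\eta_2$. For logistic flips $\E[b_i\mid\xi]=\tanh(\xi_i\Psi_i)$. So, with $\nu\sim N(0,1)$,
\[
\E[\zeta]=\sqrt h\,H(\sqrt h\br{u}),\qquad H(t)=\E\Big[|\nu|\big(2\tanh(t|\nu|)-\tanh(2t|\nu|)\big)\Big].
\]
We have $H(0)=0$, and $H$ is strictly increasing on $[0,\infty)$ because $\tanh'$ is strictly decreasing there. Moreover $\zeta\ge\sqrt h$ on the event $\{\xi_1\ge\sqrt h,\ b_1=1,\ |\xi_2|\le\sqrt h\}$, whose probability is at least $\kappa:=\frac12\Prob(\nu\ge1)\Prob(|\nu|\le1)$.

Let $h<1$, $R=h^{-1/2}$ and $p=\lceil h^{-1/4}\rceil\ge2$. Put $\varphi(u)=\max\{u,0\}^p$ for $u\le2R$, and continue $\varphi$ along its tangent line beyond $2R$. Then $\varphi$ is convex and non-decreasing, and $0\le\varphi(u)\le p(2R)^{p-1}|u|$. We claim that, with $c_1=\min\{H(1),\kappa/4\}$,
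\begin{equation}\label{eq:sub}
\E[\varphi(u+\br{u}\zeta)]\ge(1+c_1\sqrt h)\,\varphi(u),\qquad u\in\R .
\end{equation}

For $u\le0$ the right side is zero. For $u\ge R$ the mean of $u+\br{u}\zeta$ is at least $(1+H(1)\sqrt h)u$. Then \eqref{eq:sub} follows from Jensen's inequality and the bound $\varphi(tu)\ge t\varphi(u)$ for $t\ge1$.

For $0<u<R$, the function $w\mapsto\varphi(u+w)-\varphi(u)-\varphi'(u)w$ is non-negative, and non-decreasing on $[0,\infty)$. Its value at $w=u\sqrt h$ is
\[
u^p\big((1+\sqrt h)^p-1-p\sqrt h\big)\ge\binom p2hu^p\ge\tfrac14\sqrt h\,\varphi(u).
\]
The increment $\br{u}\zeta$ has non-negative mean, and it is at least $u\sqrt h$ with probability at least $\kappa$. This proves \eqref{eq:sub}.

Iterating \eqref{eq:sub} from $\varphi(U_0)=1$ gives
\[
\E|U_N|\ge\frac{(1+c_1\sqrt h)^N}{p(2R)^{p-1}} .
\]
As $h\to0$, the logarithm of the numerator is asymptotic to $c_1Th^{-1/2}$, while that of the denominator is at most $Ch^{-1/4}\log(1/h)$. This is the stated lower bound. The second moment of $Y_t$ is bounded on $[0,T]$, so \eqref{eq:weak} fails for $f(x)=x_1^2$. \qed

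\end{document}
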